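# Which mappings operate on delta-convex mappings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselý and Zajíček showed that Hartman's theorem on compositions of d.c. mappings fails in infinite dimensions. They gave a sufficient condition, and a much weaker necessary condition, for an outer mapping to preserve delta-convexity. We give necessary and sufficient conditions. There is one answer for separable domain spaces and another for arbitrary ones, and the two always agree exactly when the intermediate space is superreflexive. Both conditions are strictly weaker than that of Veselý and Zajíček. We also answer a question of the same authors on extensions of d.c. mappings.

## 1. Introduction

All spaces are real normed spaces. We write $B_X$ for the closed unit ball and $U(x,r)$ for an open ball. Let $C\subset X$ be convex. A continuous function $f\colon C\to\mathbb R$ *controls* a continuous mapping $F\colon C\to Y$ if $y^*\circ F+f$ is convex for every $y^*\in B_{Y^*}$. A mapping that has a control function is called *d.c.* [VZ1]. Put

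$$[F]_C=\inf\{M: F|_C\text{ is }M\text{-Lipschitz and has an }M\text{-Lipschitz control function}\}\in[0,\infty],$$

with $[F]_\emptyset=0$.

Throughout, $\Omega\subset Y$ is a convex set with nonempty interior and $G\colon\Omega\to Z$ is a mapping. We say that $G$ **operates on** a convex set $A$ if $G\circ F$ is d.c. for every d.c. mapping $F\colon A\to\Omega$.

### Previous results

Hartman [H] proved that every d.c. function on an open convex subset of $\mathbb R^n$ operates on every open or closed convex subset of $\mathbb R^m$. For infinite-dimensional domains, the best general results I know are those of Veselý and Zajíček [VZ2].

* **Sufficiency** [VZ2, Proposition 3.3; see also Theorems 3.6 and 4.1]. The mapping $G$ operates on every open convex set if

  **(L)** $[G]_E<\infty$ for every bounded convex $E\subset\Omega$.

* **Necessity** [VZ2, Theorem 5.5]. If $G$ operates on a nonempty open convex subset of an infinite-dimensional space, then $G$ is bounded on bounded sets.

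The special case of quotients of convex functions is treated in [HKVZ]. We close the gap between the two conditions above.

### New results

Call a bounded convex set $E\subset Y$ a **window** for $G$ if

$$\sup_{\|y\|\le R}\,[G]_{\Omega\cap(y+E)}<\infty\qquad\text{for every }R>0.$$

Consider the following conditions.

**(W)** The set $\theta E$ is a window whenever $E\subset\Omega$ is bounded and convex and $0<\theta<1$.

**(U)** The ball $rB_Y$ is a window for some $r>0$.

Translates and convex subsets of windows are windows. Hence (L) ⇒ (W) ⇒ (U). If $\Omega=Y$, then (W) is the same as (L).

If $Y$ is not complete, $\ell_1$ and $\ell_1(\omega_1)$ below mean the subspaces of finitely supported vectors.

**Theorem A.** *The following are equivalent.*

1. *$G$ operates on every open convex subset of every normed space.*
2. *$G$ operates on the open unit ball of $\ell_1(\omega_1)$.*
3. *$G$ satisfies (W).*

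**Theorem B.** *The following are equivalent.*

1. *$G$ operates on every open convex subset of every separable normed space.*
2. *$G$ operates on the open unit ball of $\ell_1$.*
3. *$G$ satisfies (U).*

*If $Y$ is separable and infinite-dimensional, these hold if and only if $G$ operates on $\operatorname{int}\Omega$.*

**Theorem C.** *Fix any nonempty open convex subset $A$ of any infinite-dimensional normed space. If $Y$ is a Hilbert space, then $G$ operates on $A$ if and only if it satisfies (L). In particular, a real function on a convex subset of $\mathbb R^n$ operates on $A$ if and only if it extends to a d.c. function on $\mathbb R^n$.*

For example, every such $A$ carries a positive d.c. function whose square root is not d.c. The necessary condition of [VZ2] does not detect this.

**Theorem D.** *Let $Y$ be a Banach space.*

* *(a) If $Y$ is superreflexive, then (L), (W) and (U) are equivalent.*
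* *(b) If $Y$ is not superreflexive, some bounded Lipschitz function $g\colon Y\to\mathbb R$ satisfies (U) but not (W).*
* *(c) Some real function on the open unit ball of $c_0$ satisfies (W) but not (L).*

The last theorem removes two hypotheses from the results of [VZ2] and [VZ3].

**Theorem E.** *(a) If $G$ satisfies (L), it operates on every convex set, open or not.*

*(b) Let $C\subset A\subset X$ be convex sets, with $A$ open and $\operatorname{int}C\neq\emptyset$. Let $F\colon C\to Z$ be d.c., and suppose that $C$ is closed or $Z$ is complete. The following are equivalent.*

1. *$F$ has a d.c. extension to $A$.*
2. *Some control function of $F$ has a continuous convex extension to $A$.*
3. *$A$ is the union of an increasing sequence of open convex sets $A_n$ such that $F$ has a Lipschitz control function on each $A_n\cap\operatorname{int}C$.*

Part (b) was proved in [VZ3, Theorem 2.3] when $X$ has an equivalent norm with modulus of convexity of power type 2. Whether that assumption can be omitted was left open in [VZ3, Remark 2.4(a)].

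The main new tool for sufficiency is Lemma 3, a rigidity property of d.c. mappings under dilations. For necessity in Theorem A it is the mapping constructed in Lemma 9.

## 2. Preliminaries

For a mapping $F$ on a convex set, write

$$\Delta F(x,x')=F(x)+F(x')-2F\big(\tfrac{x+x'}2\big).$$

If $f$ controls $F$, then $\|\Delta F\|\le\Delta f$. The quantity $[\,\cdot\,]_C$ is subadditive. We use the following facts.

**(P1)** [VZ2, Proposition 1.3]. Let $f$ control $F\colon C\to E$ and let $g$ control $G\colon E\to Z$, with $G$ and $g$ Lipschitz. Then $g\circ F+(\operatorname{Lip}G+\operatorname{Lip}g)f$ controls $G\circ F$. In particular, $[G\circ F]_C\le3[G]_E[F]_C$ when both factors are finite.

**(P2)** [VZ2, Proposition 2.4]. A mapping $F$ on an open convex set $A$ is d.c. if and only if $A$ is the union of an increasing sequence of bounded open convex sets $D_n$ with $[F]_{D_n}<\infty$. One can arrange that $D_n+\varepsilon_nB_X\subset D_{n+1}$ for some $\varepsilon_n>0$.

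**(P3)** The following facts are elementary.

* On a convex set, convexity of a continuous function and the $M$-Lipschitz property can be checked locally.
* An $M$-Lipschitz convex function on a convex set extends to one on the whole space.
* Let $P$ be a convex subset of a linear subspace $V$. If $h$ is convex and $|h|\le M$ on $P+\eta B_V$, then $h$ is $2M/\eta$-Lipschitz on $P$.
* If $d$ is Lipschitz and convex, then $[(1-d)^+y]_C\le2\|y\|\operatorname{Lip}d$, because $(1-d)^+=\max(1,d)-d$.

**(P4)** Every d.c. mapping $F$ on a convex set has a control function $f\ge0$. Indeed, continuity at a point $x_0$ and convexity give a lower bound $-a-b\|x-x_0\|$, with $b\ge 0$, for any control function, and we may add $a+b\|x-x_0\|$. The function

$$w=\|F\|+f=\sup_{\|y^*\|\le1}(y^*\circ F+f)$$

is then continuous, convex and nonnegative.

**(P5)** Let $D$ be bounded and convex, and let $F$ and its control function $f$ be $L$-Lipschitz on $D$. On the convex set $\{(s,x):s\ge1,\ x/s\in D\}$ put

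$$\Psi(s,x)=sF(x/s),\qquad\psi(s,x)=sf(x/s).$$

Then $\psi$ controls $\Psi$, because the perspective $sh(x/s)$ of a convex function $h$ is convex. Both $\Psi$ and $\psi$ are Lipschitz, since

$$\|\Psi(s,x)-\Psi(t,x')\|\le|s-t|\big(\|F(x/s)\|+L\|x/s\|\big)+L\|x-x'\|,$$

and likewise for $\psi$.

**(P6)** Let $W$ be uniformly convex and $q=\|\cdot\|^2$. It is standard that $q$ is uniformly convex on bounded sets. Thus for all $R,\varepsilon>0$ there is $K>0$ such that

$$\|z-z'\|\le\varepsilon+K\Delta q(z,z')\qquad(z,z'\in RB_W).$$

The properties of $G$ under study are invariant under translations and dilations of $\Omega$. In Sections 4 and 5 we therefore assume that $3B_Y\subset\Omega$.

## 3. Gluing and dilation

Gluing control functions by taking maxima goes back to Hartman [H]. We need a version for infinitely many pieces.

**Lemma 1.** *Let $C$ be a convex set of diameter at most $d$, where $d>0$, and let $\delta>0$. Let $(u_i)$ be a family of $L$-Lipschitz convex functions on $C$ with finite supremum $u$, and put $S_i=\{x\in C:u_i(x)>u(x)-\delta\}$. Let $\Phi\colon C\to Z$. Suppose that, for each $i$, $\Phi$ agrees on $S_i$ with a mapping $\Phi_i$ defined on a convex set $C_i$, where $S_i\subset C_i\subset C$ and $[\Phi_i]_{C_i}<M$. Then*

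$$[\Phi]_C\le M(1+4dL/\delta).$$

*Proof.* Extend an $M$-Lipschitz control function of $\Phi_i$ to an $M$-Lipschitz convex function $\varphi_i$ on $C$, normalized so that $0\le\varphi_i\le Md$. Put

$$K=4Md/\delta,\qquad\varphi=\sup_i(\varphi_i+Ku_i).$$

Then $\varphi\ge Ku$, and $\varphi$ is $(M+KL)$-Lipschitz.

Fix $x_0\in C$ and let $I=\{i:u(x_0)-u_i(x_0)<3\delta/4\}$. Choose a convex relative neighbourhood $V$ of $x_0$ on which every $u-u_i$ differs from its value at $x_0$ by less than $\delta/4$. For $i\in I$ we have $V\subset S_i$. For $i\notin I$ we have, on $V$,

$$\varphi_i+Ku_i\le Md+Ku-K\delta/2\le\varphi-Md.$$

So these indices do not affect the supremum on $V$. For $z^*\in B_{Z^*}$ it follows that

$$z^*\circ\Phi+\varphi=\sup_{i\in I}(z^*\circ\Phi_i+\varphi_i+Ku_i)\quad\text{on }V,$$

which is convex. Also $\Phi$ is $M$-Lipschitz on $V$. Both properties are local. ∎

Call a convex set $S$ **$(u,\delta)$-flat** if $\Delta u\le\delta$ on $S\times S$.

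**Corollary 2.** *Let $C$ be bounded and convex, and let $\delta>0$.*

*(a) Let $u$ be Lipschitz and convex on $C$. If $[\Phi]_S$ is bounded over all $(u,\delta)$-flat sets $S\subset C$, then $[\Phi]_C<\infty$.*

*(b) Let $d$ and $(u_i)$ be as in Lemma 1, and let $H_i$ be mappings with $[H_i]_C<M$. Suppose that $H_i(x)\ne0$ implies $u_i(x)\ge u_j(x)+\delta$ for all $j\ne i$. Then $[\sum_iH_i]_C\le M(1+4dL/\delta)$.*

*Proof.* (a) Extend $u$ to a Lipschitz convex function on the whole space, and let $(u_i)$ be its supporting affine functions. The sets $\{x\in C:u(x)-u_i(x)<\delta/2\}$ are $(u,\delta)$-flat. Apply Lemma 1 with $\delta/2$.

(b) At each point at most one term is nonzero, and the sum equals $H_j$ on $S_j$. ∎

The next lemma says that a d.c. mapping and its dilate differ by an almost constant mapping on the flat sets of a suitable convex function. The conclusion is a form of Raja's finite dentability [R]. No assumption is made on the spaces.

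**Lemma 3.** *Let $D$ be bounded and convex with $0\in D$. Let $[F]_D<\infty$ and $0<\lambda<1$, and put $H(x)=F(x)-\lambda^{-1}F(\lambda x)$. For every $\varepsilon>0$ there is a Lipschitz convex function $u$ on $D$ such that*

$$\|H(x)-H(x')\|\le\varepsilon+\Delta u(x,x')\qquad(x,x'\in D).\tag{1}$$

*Proof.* Take $\Psi,\psi$ from (P5). They are defined on $[1,1/\lambda]\times D$. Let $L$ be a Lipschitz constant for $\psi$ in the variable $s$. For $N\in\mathbb N$ put $h=(\lambda^{-1}-1)/(2N)$ and

$$\Psi_j=\Psi(1+jh,\cdot),\qquad\psi_j=\psi(1+jh,\cdot)\qquad(0\le j\le2N).$$

Fix $x,x'\in D$, and put $m=(x+x')/2$ and $d_j=\Psi_j(x)-\Psi_j(x')$. For $0<j<2N$,

$$d_{j+1}-d_{j-1}=\big(\Psi_{j+1}(x)+\Psi_{j-1}(x')-2\Psi_j(m)\big)-\big(\Psi_{j+1}(x')+\Psi_{j-1}(x)-2\Psi_j(m)\big).$$

Both brackets are values of $\Delta\Psi$. Bounding their norms by the corresponding values of $\Delta\psi$ and regrouping gives

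$$\|d_{j+1}-d_{j-1}\|\le\Delta\psi_{j+1}(x,x')+\Delta\psi_{j-1}(x,x')+2c_j,\tag{2}$$

where $c_j=\psi_{j+1}(m)+\psi_{j-1}(m)-2\psi_j(m)\ge0$. The sum of all the $c_j$ telescopes:

$$\sum_{j=1}^{2N-1}c_j=\big(\psi_{2N}(m)-\psi_{2N-1}(m)\big)-\big(\psi_1(m)-\psi_0(m)\big)\le2Lh.$$

Now sum (2) over odd $j$. With $u=2\sum_{j\text{ even}}\psi_j$ we obtain

$$\|H(x)-H(x')\|=\|d_0-d_{2N}\|\le\Delta u(x,x')+4Lh.$$

Choose $N$ so that $4Lh\le\varepsilon$. ∎

## 4. Sufficiency in Theorems A and B

Let $A\subset X$ be open and convex, and let $F\colon A\to\Omega$ be d.c. Take the sets $D_n$ from (P2). After a translation, $0\in D_1$.

### (W) is sufficient for every $X$

Fix $n$, and choose $0<\lambda<1$ with $D_n\subset\lambda D_{n+1}$. Put

$$\varepsilon=(1-\lambda)/4,\qquad\theta=\lambda+2\varepsilon<1,\qquad E=\operatorname{conv}\big(F(D_{n+1})\cup B_Y\big).$$

Then $E$ is a bounded convex subset of $\Omega$.

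Let $H(x)=F(x)-\lambda F(x/\lambda)$ for $x\in D_n$. This bounded mapping is $-\lambda$ times the mapping of Lemma 3 for $D_{n+1}$, evaluated at $x/\lambda$. Hence it satisfies (1) on $D_n$ for some Lipschitz convex $u$.

Let $S\subset D_n$ be $(u,\varepsilon)$-flat, and fix $x_0\in S$. For $x\in S$,

$$F(x)=H(x)+\lambda F(x/\lambda)\in H(x_0)+2\varepsilon B_Y+\lambda E\subset H(x_0)+\theta E.$$

Since $\theta E$ is a window and $H$ is bounded, (P1) bounds $[G\circ F]_S$ independently of $S$. Corollary 2(a) gives $[G\circ F]_{D_n}<\infty$. By (P2), $G\circ F$ is d.c. ∎

### (U) is sufficient for separable $X$

We prove more. Assume only that $X$ is a subspace of a normed space $\tilde X$, and that there are a uniformly convex space $W$ and a linear operator $T\colon W\to\tilde X$ with dense range and $\|T\|\le1$. For separable $X$, take its completion as $\tilde X$ and $W=\ell_2$. The assumption also holds for superreflexive spaces and for $c_0(\Gamma)$.

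Let $rB_Y$ be a window, let $L>0$ be a Lipschitz constant of $F$ on $D_1$, and put $\eta=r/(10L)$. Define a finite convex function on $\tilde X$ by

$$v(x)=\inf\{\|z\|^2:z\in W,\ \|x-Tz\|<2\eta\}.$$

The bounded open convex sets $O_n=nT(B_W)+U(0,\eta)$ increase to $\tilde X$. We have $0\le v\le n^2$ on $O_n+\eta B_{\tilde X}$, so $v$ is Lipschitz on $O_n$.

Given $x,x'\in O_n$ and $0<t<1$, choose $z,z'$ attaining the infima for $x,x'$ to within $t$. They lie in $(n+1)B_W$, and their midpoint is admissible for $(x+x')/2$. Hence

$$\Delta q(z,z')\le\Delta v(x,x')+2t,\qquad\|x-x'\|\le4\eta+\|z-z'\|.$$

Apply (P6) and let $t\to0$. We get a constant $K_n>0$ with

$$\|x-x'\|\le5\eta+K_n\Delta v(x,x')\qquad(x,x'\in O_n).$$

Fix $n$ and choose $0<\lambda<1$ with $\lambda D_n\subset D_1$. The mapping $\lambda^{-1}F(\lambda\,\cdot)$ is $L$-Lipschitz on $D_n$, and $L$ does not depend on $n$. Lemma 3 with $\varepsilon=r/4$ gives a Lipschitz convex $u$ such that, on $D_n\cap O_n$,

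$$\|F(x)-F(x')\|\le L\|x-x'\|+\tfrac r4+\Delta u(x,x')\le\tfrac{3r}4+\Delta(u+LK_nv)(x,x').$$

So if $S\subset D_n\cap O_n$ is $(u+LK_nv,\,r/4)$-flat and $x_0\in S$, then $F(S)\subset F(x_0)+rB_Y$. Since $F$ is bounded on $D_n$, (P1) and Corollary 2(a) give $[G\circ F]_{D_n\cap O_n}<\infty$. By (P2), $G\circ F$ is d.c. ∎

## 5. Necessity

### Three tools

A *polytope* is the convex hull of a nonempty finite set.

**Lemma 4.** *If a bounded convex set $E$ is not a window, there are a bounded sequence $(y_n)$ and polytopes $P_n\subset E$ with $y_n+P_n\subset\Omega$ and $[G]_{y_n+P_n}>n$.*

*Proof.* It suffices to show that $[G]_C$ is the supremum of $[G]_P$ over polytopes $P\subset C$. Suppose this supremum is less than $M$. Then $G$ is $M$-Lipschitz on $C$. Fix $x_0\in C$, and on each polytope containing $x_0$ choose an $M$-Lipschitz control function vanishing at $x_0$. These polytopes are directed by inclusion. The pointwise limit along an ultrafilter refining the order filter is an $M$-Lipschitz control function on $C$. ∎

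**Lemma 5.** *Let $P$ be a polytope with $P+\eta B_Y\subset\Omega$ and $P+y\subset\Omega$. If $p\in\Omega$ and $0\le s\le(1-\operatorname{dist}(p,P)/\eta)^+$, then $p+sy\in\Omega$.*

*Proof.* For $s>0$, write $p=p'+(1-s)z$ with $p'\in P$ and $\|z\|\le\eta$. Then $p+sy=s(p'+y)+(1-s)(p'+z)$. ∎

**Lemma 6.** *Let $\Phi\colon A\to Z$ be d.c. There is a continuous convex function $w$ on $A$ with the following property. Suppose that*

* *$C\subset A$ is convex and $w\le M$ on $C$;*
* *$\Phi=\Theta\circ\Lambda$ on $C$, where $\Lambda\colon C\to Y$ is affine;*
* *$P$ is a polytope, $V=\operatorname{span}P$, and $P+\eta B_V\subset\Lambda(C)$.*

*Then $[\Theta]_P\le2M/\eta$.*

*Proof.* Take a control function $\varphi\ge0$ and $w=\|\Phi\|+\varphi$, as in (P4). For $p\in\Lambda(C)$ put $g(p)=\inf\{\varphi(x):x\in C,\ \Lambda x=p\}$. For $z^*\in B_{Z^*}$,

$$z^*(\Theta(p))+g(p)=\inf\{z^*(\Phi(x))+\varphi(x):x\in C,\ \Lambda x=p\}.$$

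This is a convex function of $p$ with values in $[-M,M]$. By (P3) it is $2M/\eta$-Lipschitz on $P$. Taking $z^*=0$ gives this Lipschitz bound for $g$. Taking half the difference of the functions for $z^*$ and $-z^*$ gives it for $\Theta$. ∎

### Necessity of (U)

The following placement of balls adapts constructions of Kopecká and Malý [KM] and of [VZ2, Section 5].

**Lemma 7.** *Let $X$ be infinite-dimensional. There are pairwise disjoint balls $U_{k,n}=U(x_{k,n},r_k)\subset U(0,1)$, for $k,n\in\mathbb N$, with the following properties.*

*(a) Let $H_{k,n}\colon X\to Y$ vanish outside $U_{k,n}$. If $\sup_n[H_{k,n}]_C<\infty$ for every $k$ and every bounded convex $C$, then $\sum_{k,n}H_{k,n}$ is d.c. on $X$.*

*(b) Every continuous convex function on $U(0,1)$ is bounded above on $\bigcup_nU_{k,n}$ for some $k$.*

*Proof.* By [VZ2, Lemma 5.3] there is a biorthogonal system $(e_n,e_n^*)$ with $\|e_n\|=1$ and $\|e_n^*\|\le R$, where $R\ge1$. Every infinite-dimensional Banach space carries a continuous convex function that is unbounded on a ball [BFV]. Applying this to the completion of $X$ and dilating, we get a continuous convex $h$ on $X$ that is unbounded above on $U(0,1/4)$.

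Choose $v_k\in U(0,1/4)$ with $h(v_{k+1})>h(v_k)+2$. Choose $0<\delta_k<1/(4k)$ such that $|h-h(v_k)|<1$ on $U(v_k,2\delta_k)$. These balls are disjoint and lie in $U(0,1)$. Put

$$x_{k,n}=v_k+\delta_ke_n,\qquad r_k=\delta_k/(4R).$$

Then $U_{k,n}\subset U(v_k,2\delta_k)$. On $U_{k,n}$ we have

$$e_n^*(x-v_k)>3\delta_k/4,\qquad e_m^*(x-v_k)<\delta_k/4\quad(m\ne n).$$

So the balls $U_{k,n}$ are disjoint.

(a) Corollary 2(b) gives $[\sum_nH_{k,n}]_C<\infty$ for each $k$ and each bounded convex $C$. Each set $\{h<j\}\cap U(0,j)$ meets only finitely many of the balls $U(v_k,2\delta_k)$. Apply (P2).

(b) A continuous convex $w$ is bounded above on $U(0,4\delta_k)$ for some $k$. For $\|z\|<2\delta_k$ we have $w(v_k+z)\le\frac12w(2v_k)+\frac12w(2z)$. ∎

**Proposition 8.** *Suppose that $G$ operates on $A\subset X$. Then (U) holds in each of the following cases.*

1. *$A$ is the open unit ball of $X=\ell_1$.*
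2. *$X=Y$ is infinite-dimensional and $A=\operatorname{int}\Omega$.*
3. *$Y$ is a Hilbert space, $X$ is infinite-dimensional, and $A$ is nonempty, open and convex.*

*Proof.* We may assume that $U(0,1)\subset A$. Take the balls of Lemma 7, and suppose that (U) fails. By Lemma 4, for each $k$ there are a bounded sequence $(y_{k,n})_n$ and polytopes $P_{k,n}\subset\frac{r_k}8B_Y$ with

$$y_{k,n}+P_{k,n}\subset\Omega,\qquad[G]_{y_{k,n}+P_{k,n}}>n.\tag{3}$$

Let $V_{k,n}=\operatorname{span}P_{k,n}$.

*Step 1: linear operators.* We choose linear operators $Q_{k,n}\colon X\to Y$ with

$$\|Q_{k,n}\|\le1,\qquad Q_{k,n}(U(0,1))\supset\tfrac12B_{V_{k,n}}.$$

In case 1, choose a polytope between $\frac23B_{V_{k,n}}$ and $B_{V_{k,n}}$ for each $k,n$. Use a single operator $Q$ that sends the unit vectors of $\ell_1$ onto the vertices of all these polytopes. In case 2, use the identity as $Q$. In both cases $Q(A)\subset\Omega$.

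In case 3, Dvoretzky's theorem [D] gives a subspace $N\subset X^*$ that is $\frac32$-isomorphic to the Euclidean space $V_{k,n}$. The evaluation map $X\to N^*$ sends the open unit ball onto the open unit ball. Compose it with an isomorphism $N^*\to V_{k,n}$ of norm at most $1$ whose inverse has norm at most $\frac32$.

*Step 2: the inner mapping.* Fix $k,n$, and drop these indices from $P,V,y,Q$. Put

$$d(x)=\big(2\|x-x_{k,n}\|/r_k-1\big)^+.$$

This convex function vanishes on $U(x_{k,n},r_k/2)$ and is at least $1$ outside $U_{k,n}$. Let $a=Qx_{k,n}$ in cases 1 and 2, and $a=0$ in case 3. Put

$$\Pi(p)=a+p+(1-\operatorname{dist}(p,P))^+(y-a).$$

Thus $\Pi(p)=p+y$ for $p\in P$.

In cases 1 and 2 define

$$H_{k,n}(x)=\big(1-\operatorname{dist}(Qx,a+P)-d(x)\big)^+(y-a),\qquad F=Q+\sum_{k,n}H_{k,n}.$$

By (P3) and Lemma 7(a), $F$ is d.c. Since $a+P+B_Y\subset3B_Y\subset\Omega$, Lemma 5 applied to $a+P$ and $y-a$ gives $F(A)\subset\Omega$.

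In case 3 define

$$H_{k,n}(x)=(1-d(x))^+\,\Pi\big(Q(x-x_{k,n})\big),\qquad F=\sum_{k,n}H_{k,n}.$$

Lemma 5 gives $\Pi(B_Y)\subset\Omega$. As $0\in\Omega$, the mapping $F$ takes values in $\Omega$. On a bounded convex set $C$, the two factors of $H_{k,n}$ are bounded uniformly in $n$, and so are their values of $[\,\cdot\,]_C$. The product $(t,z)\mapsto tz$ on $\mathbb R\times Y$ is controlled by $(t^2+\|z\|^2)/2$, because nonnegative quadratic forms are convex. The product and this control function are Lipschitz on bounded sets. So (P1) and Lemma 7(a) show that $F$ is d.c.

*Step 3: the contradiction.* In all cases $G\circ F$ is d.c. on $A$ by hypothesis. Take $w$ from Lemma 6. By Lemma 7(b), there are $k$ and $M$ with $w\le M$ on every $U_{k,n}$. On $C=U(x_{k,n},r_k/2)$ we have

$$G\circ F=(G\circ\Pi)\circ\Lambda,\qquad\Lambda x=Q(x-x_{k,n}).$$

Moreover $\Lambda(C)\supset\frac{r_k}4B_V\supset P+\frac{r_k}8B_V$. Lemma 6 gives

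$$[G]_{y_{k,n}+P_{k,n}}=[G\circ\Pi]_P\le16M/r_k$$

for every $n$. This contradicts (3). ∎

Together with Section 4, this proves **Theorem B**.

### Necessity of (W)

We use a ZFC theorem of Todorčević [T]: there is a colouring $c\colon[\omega_1]^2\to\mathbb N$ such that every uncountable subset of $\omega_1$ contains pairs of every colour. (He obtains this even with uncountably many colours.)

**Lemma 9.** *Let $X=\ell_1(\omega_1)$. There is a mapping $J$ from $X$ into the positive cone of $\ell_1$, with $[J]_X\le8$ and $\|J(x)\|\le\|x\|$, that has the following property. For every convex $w\colon U(0,1)\to\mathbb R$ and every $0<\lambda<1$, there are unit vectors $z_j\in X$ such that $\sup_jw(\lambda z_j)<\infty$ and*

$$J\Big(\sum_jt_jz_j\Big)=\sum_jt_je_j$$

*for all finitely supported sequences $t_j\ge0$.*

*Proof.* For $x\in\ell_1(\omega_1)$ and a pair $p=\{\alpha,\beta\}$, put $u_p(x)=|x_\alpha|+|x_\beta|$. Let $m_1\ge m_2\ge m_3$ be the three largest moduli of coordinates of $x$, and choose $p_0$ maximizing $u_p(x)$. Then

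$$\tau_1:=u_{p_0}(x)=m_1+m_2,\qquad\tau_2:=\max_{p\ne p_0}u_p(x)=m_1+m_3.$$

Define

$$J_0(x)=2(\tau_1-\tau_2)\,e_{c(p_0)},\qquad f_0(x)=6\tau_1+2\tau_2.$$

This is well defined, because $p_0$ is unique when $\tau_1>\tau_2$. We have $\|J_0(x)\|\le2m_2\le\|x\|$, and

$$J_0\big(t(e_\alpha+e_\beta)/2\big)=t\,e_{c(\{\alpha,\beta\})}\qquad(t\ge0,\ \alpha\neq\beta).\tag{4}$$

For $\sigma\in B_{\ell_\infty}$ we claim that

$$\langle\sigma,J_0(x)\rangle+f_0(x)=2\max_{p\ne p'}\Big((3+\sigma_{c(p)})u_p(x)+(1-\sigma_{c(p)})u_{p'}(x)\Big).\tag{5}$$

For $p=p_0$, the largest value of the bracket is half the left side, and it is at least $2(\tau_1+\tau_2)$. For $p\ne p_0$, the bracket is at most

$$(3+\sigma_{c(p)})\tau_2+(1-\sigma_{c(p)})\tau_1\le2(\tau_1+\tau_2).$$

This proves (5). The coefficients in (5) are nonnegative, so its right side is a seminorm bounded by $8\|x\|$.

Identify $X$ with $\ell_1(\omega_1\times\omega_1)$, and write $x^i$, for $i<\omega_1$, for the rows of $x$. Put

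$$J(x)=\sum_iJ_0(x^i),\qquad f(x)=\sum_if_0(x^i).$$

Then $\|J(x)\|\le\|x\|$, and $J$ preserves finiteness of supports. Each function $\langle\sigma,J\rangle+f$ is a seminorm bounded by $8\|x\|$, hence is convex and $8$-Lipschitz. Using $0$ and $\pm\sigma$, we get $[J]_X\le8$.

Now let $w$ and $\lambda$ be given. For each row $i$ there are an integer $M_i$ and an uncountable set $\Gamma_i$ with $w(\lambda e_{i,\alpha})\le M_i$ for all $\alpha\in\Gamma_i$. Choose distinct rows $i_1,i_2,\dots$ with the same value $M_{i_j}=M$. In $\Gamma_{i_j}$ choose a pair $\{\alpha_j,\beta_j\}$ of colour $j$, and put

$$z_j=(e_{i_j,\alpha_j}+e_{i_j,\beta_j})/2.$$

Convexity gives $w(\lambda z_j)\le M$, and (4) gives the formula for $J$. ∎

**Proof of 2 ⇒ 3 in Theorem A.** Suppose that $\theta E$ is not a window, where $E\subset\Omega$ is bounded and convex and $0<\theta<1$. Enlarging $E$, assume that $B_Y\subset E$. Take $y_n$ and $P_n\subset\theta E$ from Lemma 4. Put

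$$V_n=\operatorname{span}P_n,\qquad\eta=(1-\theta)/4,\qquad\kappa=\theta+2\eta,\qquad\lambda=\kappa+\eta<1.$$

Choose polytopes $W_n$ with $B_{V_n}\subset W_n\subset2B_{V_n}$. Then $P_n+\eta W_n\subset\kappa E$. Let $(q_j)\subset E$ list the vertices of all the polytopes $\kappa^{-1}(P_n+\eta W_n)$. Thus

$$P_n+\eta B_{V_n}\subset\kappa\operatorname{conv}\{q_j:j\in\mathbb N\}\qquad\text{for all }n.\tag{6}$$

Define $Q\colon\ell_1\to Y$ by $Qa=\sum_ja_jq_j$. Identify the range space of $J$ with $\ell_1\oplus_1\ell_1$. Then $J$ maps the open unit ball $A$ of $\ell_1(\omega_1)$ into

$$K=\{(a,\xi):a\ge0,\ \xi\ge0,\ \|a\|+\|\xi\|<1\}.$$

On $K$ define

$$s_n(a,\xi)=\Big(1-\frac{\operatorname{dist}(Qa,P_n)}\eta-\frac{4\|\xi-\eta e_n\|}\eta\Big)^+,\qquad F_1(a,\xi)=Qa+\sum_ns_n(a,\xi)\,y_n.$$

If $s_n(a,\xi)>0$, then $\xi_n>\xi_m+\eta/2$ for all $m\ne n$. So at most one term of the sum is nonzero, and $[F_1]_K<\infty$ by (P3) and Corollary 2(b).

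For $(a,\xi)\in K$,

$$Qa\in\|a\|\,\overline E\subset\|a\|E+(1-\|a\|)B_Y\subset E.$$

Also $P_n+\eta B_Y\subset E$. Lemma 5 therefore gives $F_1(K)\subset\Omega$. By (P1), $F=F_1\circ J\colon A\to\Omega$ is d.c.

By hypothesis $G\circ F$ is d.c. Take $w$ from Lemma 6 and apply Lemma 9. Write $z_j$ and $z_n'$ for the vectors corresponding to the unit vectors of the first and second copies of $\ell_1$. Let $M$ bound $w$ at all the points $\lambda z_j$ and $\lambda z'_n$. By convexity, $w\le M$ on

$$C_n=\kappa\operatorname{conv}\{z_j:j\in\mathbb N\}+\eta z_n'.$$

On $C_n$ we have $J(x)=(a(x),\eta e_n)$, where $a$ is affine with image $\kappa\operatorname{conv}\{e_j:j\in\mathbb N\}$. Hence $G\circ F=\Theta_n\circ(Q\circ a)$ on $C_n$, where

$$\Theta_n(p)=G\big(p+(1-\operatorname{dist}(p,P_n)/\eta)^+y_n\big).$$

By (6) and Lemma 6,

$$n<[G]_{y_n+P_n}=[\Theta_n]_{P_n}\le2M/\eta$$

for every $n$, a contradiction. Together with Section 4, this proves **Theorem A**. ∎

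## 6. Proof of Theorem D

**(a)** A superreflexive space has an equivalent uniformly convex norm [E], so assume that $Y$ is uniformly convex. Let $rB_Y$ be a window and let $C\subset\Omega$ be bounded and convex. By (P6), for some $K$ all $(Kq,r/2)$-flat subsets of $C$ have diameter at most $r$. Corollary 2(a) gives $[G]_C<\infty$. Thus (U) implies (L).

The two examples use functions that alternate along trees, an idea from Cepedello Boiso [C]. By a *tree of height $h$* we mean a finite binary tree of points, with levels $0,\dots,h$, in which each nonterminal node is the midpoint of its two children. We use the following observation.

> (∗) If $g=\rho>0$ on the even levels of a tree of height $h$ and $g=0$ on the odd levels, then every control function $\varphi$ of $g$ has oscillation at least $\rho h$ on the tree.

Indeed, $\Delta\varphi\ge2\rho$ on each pair of siblings. So from each nonterminal node, $\varphi$ increases by at least $\rho$ at one of the two children.

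**(b)** Suppose that $Y$ is not superreflexive. By James's theorem [J], for every $N$ there are $x_1,\dots,x_N\in B_Y$ and $x_1^*,\dots,x_N^*\in B_{Y^*}$ with

$$x_i^*(x_j)=\tfrac12\quad(i\le j),\qquad x_i^*(x_j)=0\quad(i>j).$$

For $N=2^m$, the averages $x_I$ over the dyadic intervals $I\subset\{1,\dots,N\}$ form a tree of height $m$.

Distinct nodes $x_I,x_{I'}$ are at distance at least $1/4$. If $I$ lies to the left of $I'$, apply $x_i^*$ with $i=\min I'$. If $I'\subsetneq I$, take for $i$ the first element of the right half of $I$. Then $x_i^*(x_I)=1/4$, while $x_i^*(x_{I'})\in\{0,1/2\}$.

Translate these trees, for $m=1,2,\dots$, by the terms of a bounded $3$-separated sequence. The set of all nodes is then bounded and $1/4$-separated. Put

$$g(y)=\sum_{v\text{ on an even level}}(1-16\|y-v\|)^+.$$

On any ball of radius $1/32$, at most one term is not identically zero. So $g$ is bounded and Lipschitz, and it satisfies (U) by (P3). By (∗) it fails (L), which is the same as (W) because $\Omega=Y$.

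**(c)** Index the unit vectors of $c_0$ as $e_{m,j}$ with $m\ge1$ and $j\ge0$. Let $\Omega$ be the open unit ball, and put $\rho_m=2^{-m-3}$. The points

$$v=(1-\rho_m)\sum_{j=0}^ls_je_{m,j}\qquad(0\le l\le4^m,\ s_0=1,\ s_j=\pm1)$$

form a tree of height $4^m$ in $\Omega$. For such a node put $b_v(z)=(\rho_m-\|z-v\|)^+$, so that $[b_v]_\Omega\le2$. These functions have disjoint supports. Let $g$ be the sum of the $b_v$ over all $m$ and all nodes on even levels. Since $\rho_m4^m\to\infty$, (∗) shows that (L) fails.

To prove (W), it suffices to bound $[g]_C$ for $C=\Omega\cap(y+\theta\Omega)$ independently of $y$, for each $0<\theta<1$. Choose $m_0$ such that $2-4\rho_m>2\theta$ for $m>m_0$. The finitely many terms with $m\le m_0$ contribute a constant.

Let $\mathcal V$ be the set of even-level nodes with $m>m_0$ for which $b_v$ is not identically zero on $C$. Two nodes of the $m$-th tree with incomparable sign sequences are at distance $2-2\rho_m$. Since $\operatorname{diam}C\le2\theta$, they cannot both lie in $\mathcal V$. So for each $m$, the sign sequences of the nodes in $\mathcal V$ are initial segments of one infinite sign sequence $\sigma^m$.

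For $v\in\mathcal V$ on level $l$ of the $m$-th tree, put

$$u_v(z)=\sigma^m_lz_{m,l}-\sigma^m_{l+1}z_{m,l+1}.$$

Then $\|u_v\|=2$, $u_v(v)=1-\rho_m$, and $u_v(v')=0$ for every other $v'\in\mathcal V$. If $b_v(z)\ne0$, then

$$u_v(z)-u_{v'}(z)\ge1-5\rho_m>\tfrac12\qquad(v'\in\mathcal V\setminus\{v\}).$$

Corollary 2(b) bounds $[\sum_{v\in\mathcal V}b_v]_C$ by an absolute constant. ∎

## 7. Proofs of Theorems E and C

**Theorem E(a).** Let $A$ be convex and let $F\colon A\to\Omega$ be d.c. Take $f\ge0$ and $w=\|F\|+f$ from (P4). Let $n\ge0$. On the convex set $\{w<n+2\}$ both $F$ and $f$ are bounded. By (L) and (P1), $G\circ F$ has a control function $h_n$ on this set with $0\le h_n\le b_n$ for some $b_n>0$. Define

$$k_n=\begin{cases}\max\{0,\ h_n+b_n(w-n+1),\ 5b_n(w-n-1)\}&\text{on }\{w<n+2\},\\ 5b_n(w-n-1)&\text{on }\{w>n+9/5\}.\end{cases}$$

The two formulas agree on the overlap, where the second term of the maximum is at most $4b_n$ and the third exceeds $4b_n$. The two sets are relatively open and cover $A$. So $k_n$ is continuous and convex on $A$.

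The function $k_n$ vanishes where $w\le n-2$, and it equals $h_n+b_n(w-n+1)$ where $|w-n|<1$. Hence $\sum_{n\ge0}k_n$ is a locally finite sum that controls $G\circ F$ near every point of $A$. It therefore controls $G\circ F$ on $A$. ∎

**Theorem E(b).** The implication 1 ⇒ 2 is trivial, and 2 ⇒ 3 follows from (P2) applied to the extended control function.

Assume 3. We begin with the same reduction as in [VZ3]. We may suppose that the $A_n$ are bounded and that $0\in A_1\cap\operatorname{int}C$. A mapping with a Lipschitz control function on a bounded open convex set is Lipschitz [VZ2, Proposition 1.4]. The set $A_n\cap\operatorname{int}C$ is dense in $A_n\cap\overline C$. So $F$ extends by continuity to $A\cap\overline C$, with $[F]_{A_n\cap\overline C}<\infty$ for all $n$.

Let $\mu$ be the Minkowski functional of $C$, and put $m=\max(1,\mu)$. This is a Lipschitz convex function on $X$. Define

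$$\widehat F(x)=m(x)\,F\big(x/m(x)\big)\qquad(x\in A).$$

Then $\widehat F=F$ on $C$. For $x\in A_n$ we have $x/m(x)\in A_n\cap\overline C$. Thus $\widehat F|_{A_n}$ is the composition of $x\mapsto(m(x),x)$, which is controlled by $m$, with the mapping $\Psi$ of (P5) for $D=A_n\cap\overline C$. By (P1), $[\widehat F]_{A_n}<\infty$. By (P2), $\widehat F$ is d.c. ∎

**Theorem C.** Condition (L) is sufficient by Theorem A. It is necessary by case 3 of Proposition 8 and Theorem D(a).

For the last assertion, pass to the affine hull of the convex set, in which it has nonempty interior. A function satisfying (L) is d.c. by Theorem E(a), applied to the identity. By Theorem E(b) it extends to a d.c. function on the affine hull, and then to $\mathbb R^n$ by composition with an affine projection. Conversely, every d.c. function on $\mathbb R^n$ satisfies (L), because convex functions on $\mathbb R^n$ are Lipschitz on bounded sets. ∎

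## References

Numbered statements of [VZ2] and [VZ3] refer to the arXiv versions.

[BFV] J. Borwein, S. Fitzpatrick, J. Vanderwerff, *Examples of convex functions and classifications of normed spaces*, J. Convex Anal. 1 (1994), 61–73.

[C] M. Cepedello Boiso, *Approximation of Lipschitz functions by Δ-convex functions in Banach spaces*, Israel J. Math. 106 (1998), 269–284.

[D] A. Dvoretzky, *Some results on convex bodies and Banach spaces*, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 123–160.

[E] P. Enflo, *Banach spaces which can be given an equivalent uniformly convex norm*, Israel J. Math. 13 (1972), 281–288.

[H] P. Hartman, *On functions representable as a difference of convex functions*, Pacific J. Math. 9 (1959), 707–713.

[HKVZ] P. Holický, O. Kalenda, L. Veselý, L. Zajíček, *Quotients of continuous convex functions on nonreflexive Banach spaces*, arXiv:0706.0633.

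[J] R. C. James, *Some self-dual properties of normed linear spaces*, Ann. of Math. Studies 69 (1972), 159–175.

[KM] E. Kopecká, J. Malý, *Remarks on delta-convex functions*, Comment. Math. Univ. Carolin. 31 (1990), 501–510.

[R] M. Raja, *Finitely dentable functions, operators and sets*, J. Convex Anal. 15 (2008), 219–233.

[T] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.

[VZ1] L. Veselý, L. Zajíček, *Delta-convex mappings between Banach spaces and applications*, Dissertationes Math. 289 (1989).

[VZ2] L. Veselý, L. Zajíček, *On compositions of d.c. functions and mappings*, J. Convex Anal. 16 (2009), 423–439; arXiv:0706.0624.

[VZ3] L. Veselý, L. Zajíček, *On extensions of d.c. functions and convex functions*, arXiv:0810.1433.
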